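# Infinitely many geometries associated with the nonlinear Schrödinger equation, and the only one that keeps curves closed

Claude

*Autonomous unpublished manuscript*

**Abstract**

Murugesh and Balakrishnan attached three moving space curves to each solution of the nonlinear Schrödinger equation (NLS). We study all rules that give the parameters of a moving curve in terms of the solution and finitely many of its derivatives. For every $N\ge2$ we construct an $(N-2)$-parameter family of mutually distinct curve evolutions of order $N$, each equivalent to the NLS through an invertible local substitution. The three known geometries have $N=2,4$ and $3$, and we find all such evolutions with $N\le4$. For odd $N$ the new curves exist for every smooth solution and have nowhere vanishing curvature. We then prove that, among the irreducible rules of all orders, vortex filament motion is the only one with a local velocity and the only one that keeps closed curves closed. Plane wave and soliton examples are given.

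## 1 Introduction

The link between moving curves and the NLS goes back to Hasimoto's work on vortex filaments [1], which Lamb extended to other soliton equations [2]. The tangent of Hasimoto's curve obeys the Landau-Lifshitz (LL) equation ${\bf S}_u={\bf S}\times{\bf S}_{ss}$ [3]. Murugesh and Balakrishnan asked whether other curve evolutions belong to the same equation, and found two more [4, 5]. For a solution $q=\rho e^{i\theta}$, their formulations (I), (II) and (III) have curvature and torsion $(\rho,\theta_s)$, $(\theta_s,\rho)$ and $(\rho\cos\theta,\rho\sin\theta)$. The spin ${\bf S}$ is then the tangent, the binormal and the normal respectively. They also obtained nonlocal expressions for the velocities of the last two curves [6]. Curve flows of higher order are well known [7–9], but they represent other members of the NLS hierarchy. Closed vortex filaments were characterized in [10].

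In this paper we keep the NLS fixed and allow an arbitrary local rule. We first show that every irreducible rule comes from the Lax frame by a local rotation (Theorem 1). This step is a real, smooth version of the prolongation calculations of Estabrook and Wahlquist [11], which Igonin and Manno carried to arbitrary order [12]. We derive it in full because its intermediate steps are needed later. The main results are the two that follow. Theorem 2 replaces the three geometries by families of every order, and Theorem 3 singles out the vortex filament among all local rules. We end with explicit curves for a plane wave and a stationary soliton.

## 2 Local connections between moving curves and the NLS

Let $s$ be arclength and $u$ time. In the notation of [5], the Frenet triad of a moving curve ${\bf r}=\int{\bf t}\,ds$ satisfies

$$
\begin{aligned}
{\bf t}_s&=K{\bf n}, & {\bf n}_s&=-K{\bf t}+\tau{\bf b}, & {\bf b}_s&=-\tau{\bf n},\\
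{\bf t}_u&=g{\bf n}+h{\bf b}, & {\bf n}_u&=-g{\bf t}+\tau_0{\bf b}, & {\bf b}_u&=-h{\bf t}-\tau_0{\bf n}.
\end{aligned}\tag{1}
$$

These equations are compatible when

$$
K_u=g_s-\tau h,\qquad \tau_u=\tau_{0s}+Kh,\qquad h_s=K\tau_0-\tau g. \tag{2}
$$

We take the NLS in the form

$$
iq_u+q_{ss}+\tfrac12|q|^2q=0. \tag{3}
$$

Write $q_k=\partial_s^kq$. A *local function* of order at most $p$ is a smooth function of $q_0,\dots,q_p$ and their conjugates, defined on an open set, with no explicit dependence on $s$ or $u$. We denote the total $s$-derivative by $D$, and the total $u$-derivative computed from Eq. (3) by $D_u$. We shall often use the following fact:

$(*)$ If $f$ is nonconstant and has order $k$, then $Df$ has order exactly $k+1$.

A *formulation* is a set of five real local functions $K,\tau,g,h,\tau_0$ satisfying Eq. (2) identically. As in [5], $K$ may change sign. We assume that it does not vanish on any open set.

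Let $F$ be the rotation matrix with columns $({\bf b},{\bf t},{\bf n})$, and identify a vector $v$ with the matrix $v\times$. Then Eq. (1) reads $F_s=FA$, $F_u=FB$, with $A=(K,\tau,0)$ and $B=(g,\tau_0,-h)$. Eq. (2) becomes

$$
D_uA=\nabla B,\qquad \nabla=D+[A,\,\cdot\,]. \tag{4}
$$

A local change of frame $F\to FG$ replaces $A$ by $G^{-1}AG+G^{-1}DG$, acts similarly on $B$, and preserves Eq. (4).

For $q=x+iy$ and real $\lambda$, one solution of Eq. (4) is the Zakharov-Shabat pair [13]

$$
A_\lambda=(x,y,\lambda),\qquad B_\lambda=\big(\lambda x-y_s,\ \lambda y+x_s,\ \lambda^2-\tfrac12|q|^2\big). \tag{5}
$$

Let $\Psi_\lambda$ be its frame, and let $e_1,e_2,e_3$ be the standard basis. The vector ${\bf S}=\Psi_\lambda e_3$ satisfies the LL equation with a drift [14],

$$
{\bf S}_u={\bf S}\times{\bf S}_{ss}+2\lambda{\bf S}_s. \tag{6}
$$

The choice ${\bf t}={\bf S}$ gives $K=\rho$ and $\tau=\theta_s+\lambda$. This is formulation (I) after a Galilean boost, and we call it (I$_\lambda$).

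We now simplify an arbitrary solution of Eq. (4) in three steps. In these steps $A$ and $B$ may take values in any real matrix Lie algebra, and we shrink their domain when necessary. Suppose $A$ has order at most $p$. Put $\partial_k=\partial/\partial q_k$, with $\partial_k=0$ for $k<0$, and define

$$
z=q_p,\qquad a=\partial_pA,\qquad m=\bar\partial_pa,\qquad W=\partial_{p-1}\bar a-\bar\partial_{p-1}a+[a,\bar a].
$$

Note that $m$ and $iW$ are real.

**Step (a):** Since $D_uq_k=iq_{k+2}+\frac i2D^k(|q|^2q)$, Eq. (4) shows that $B$ has order at most $p+1$. The terms in $q_{p+2}$ give

$$
B=i(aq_{p+1}-\bar a\bar q_{p+1})+\tilde B,
$$

where $\tilde B$ has order at most $p$. The terms quadratic in $q_{p+1}$ then give $\partial_pa=0$. Hence $A$ is the sum of $m|z|^2$ and an affine function of $z,\bar z$, with $m$ independent of $z$. The terms linear in $q_{p+1}$ give

$$
\partial_p\tilde B=i\big(\partial_{p-1}A-\nabla a|_{q_{p+1}=0}\big). \tag{7}
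$$

Applying $\bar\partial_p$, we get $\bar\partial_p\partial_p\tilde B=iW-i\nabla m$. The left side is real, so

$$
\nabla m=0. \tag{8}
$$

**Step (b):** Suppose $m=0$, so that $A=az+\bar a\bar z+C$ with $a$ and $C$ independent of $z$. Define

$$
X=\partial_{p-1}+[a,\cdot\,],\qquad Y=\sum_{k\le p-2}(q_{k+1}\partial_k+\bar q_{k+1}\bar\partial_k)+[C,\cdot\,],\qquad \beta=\partial_{p-1}C-Ya .
$$

On functions of order less than $p$ we have $\nabla=zX+\bar z\bar X+Y$. Eq. (7) integrates to

$$
\tilde B=iW|z|^2+i(\beta z-\bar\beta\bar z)+E,
$$

with $E$ independent of $z$. Expanding the definitions, we find that $\bar X\beta$ differs from $-Y\bar\partial_{p-1}a-\bar\partial_{p-2}a+[Ya,\bar a]$ by a real expression. Therefore

$$
\bar X\beta-X\bar\beta=YW+\partial_{p-2}\bar a-\bar\partial_{p-2}a. \tag{9}
$$

Let $p\ge1$, and set $q_{p+1}=q_{p+2}=0$ in Eq. (4). The right side is $(zX+\bar z\bar X+Y)\tilde B$. The left side is $i(z\partial_{p-2}A-\bar z\bar\partial_{p-2}A)$ plus terms affine in $z,\bar z$. The cubic terms give $XW=\bar XW=0$. The coefficient of $|z|^2$, combined with Eq. (9), gives $2YW=0$. Thus

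$$
\nabla W=0. \tag{10}
$$

If $W=0$, the equations $\partial_{p-1}G=-aG$ and $\bar\partial_{p-1}G=-\bar aG$ are compatible. They have a real solution $G$ of order at most $p-1$, and this change of frame removes $z$ from $A$.

**Step (c):** Let $p=0$ and $m=0$. Then $a,C,E$ are constants, and what remains of Eq. (4) is

$$
\tfrac i2|q|^2(aq-\bar a\bar q)=[A,\tilde B].
$$

Write $A=x\varepsilon_1+y\varepsilon_2+C$ and $\varepsilon_3=[\varepsilon_1,\varepsilon_2]$, so that $W=\frac i2\varepsilon_3$. The cubic terms, the coefficient of $|q|^2$ with Eq. (9), and the constant term give

$$
[\varepsilon_2,\varepsilon_3]=\varepsilon_1,\qquad[\varepsilon_3,\varepsilon_1]=\varepsilon_2,\qquad[C,\varepsilon_3]=0,\qquad[C,E]=0. \tag{11}
$$

The linear terms determine $[\varepsilon_1,E]$ and $[\varepsilon_2,E]$.

We return to rotations. Call a formulation *irreducible* if $\nabla v=0$ has no nonzero local solution on any open set. The excluded formulations are degenerate. Indeed, such a $v$ has constant length, and taking its direction as the third axis gives $A=(0,0,A^3)$ with $D_uA^3=DB^3$. The frame then simply turns about one axis, at a rate given by a conserved density. The pair (5) is irreducible: by $(*)$ a solution $v$ would be constant, and $A_\lambda\times v=0$ would hold for an open set of values of $q$.

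For an irreducible formulation, Eqs. (8) and (10) force $m=W=0$ as long as $p\ge1$, and $m=0$ when $p=0$. We therefore reach Step (c). The $\varepsilon_j$ cannot all vanish, since a constant $A$ is reducible. By Eq. (11) they form a right-handed orthonormal basis, which we rotate to $e_1,e_2,e_3$. Then $C=\lambda e_3$ and $E$ is uniquely determined, so we have arrived at Eq. (5). Finally, a local change of frame between two pairs of the form (5) is constant by $(*)$. It fixes $e_1$ and $e_2$, so it is the identity. We have proved the following.

**Theorem 1.** *Every irreducible formulation is locally of the form $F=\Psi_\lambda G$, with a unique real $\lambda$ and a unique local rotation matrix $G$. In particular ${\bf t}=\Psi_\lambda f$, where $f=Ge_2$ is a local unit vector.*

Conversely, any local unit vector $f$ with $\nabla f\neq0$ defines a formulation, with $K{\bf n}=\Psi_\lambda\nabla f$. Formulations (I), (II) and (III) have $\lambda=0$ and $f=e_3$, $(x,y,0)/\rho$ and $e_2$.

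## 3 Application to reversible curve evolutions

For a general $f$, the curve need not determine $q$ or obey an evolution equation of its own. The three known geometries do both. We call a formulation *reversible* if it is an invertible local change of variables of one of two kinds:

1. between $q$ and $(K,\tau)$, as in (III);
2. between $(\rho,\theta_s)$ and $(K,\tau)$, with all five functions unchanged by a constant phase in $q$, as in (I) and (II).

In a reversible formulation $g,h,\tau_0$ are functions of $K,\tau$ and their derivatives. Eq. (2) is then a closed system equivalent to the NLS, up to a constant phase for the second kind.

The *order* $N$ of the curve evolution is the order of ${\bf t}_u=g{\bf n}+h{\bf b}$ as a differential equation for ${\bf t}$. To compute it, give $\partial_s^kK$ the weight $k+1$ and $\partial_s^k\tau$ the weight $k+2$, these being their orders in ${\bf t}$. The weight of a function is the largest weight of a variable on which it depends. Then $N$ is the weight of $(g,h)$.

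**Construction:** Call a moving frame a *$c$-frame* if its $A$ has the form $(x,y,c)$ with $c$ constant. Thus $\Psi_\lambda$ is a $\lambda$-frame, and a $0$-frame is the Frenet frame of the curve whose tangent is its second vector. We use two operations on such frames.

A *turn* by a constant angle $\alpha$ is the rotation about the third axis that multiplies $x+iy$ and $B^1+iB^2$ by $e^{i\alpha}$. On a Frenet frame this is the classical passage to a parallel curve on the sphere.

A *tilt* to $c'$ is the rotation about the second axis through the angle $\phi$ defined by

$$
x'+ic'=e^{i\phi}(x+ic),\qquad x'=\sqrt{x^2+c^2-c'^2}. \tag{12}
$$

It produces a $c'$-frame, with

$$
y'=y+\phi_s=y-\frac{\sin\phi}{x'}\,x_s,\qquad B'^1+iB'^3=e^{i\phi}(B^1+iB^3). \tag{13}
$$

The expression for $\phi_s$ follows by differentiating $c'=x\sin\phi+c\cos\phi$. Note that $\sin\phi\ne0$ whenever $|c'|\ne|c|$. The third component of Eq. (4) gives

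$$
x'B'^2=y'B'^1-DB'^3. \tag{14}
$$

Choose $n\ge0$ and constants

$$
c_1>c_2>\dots>c_n>0,\qquad 0<\alpha_j<\pi. \tag{15}
$$

We start from one of two frames $\Phi_0$.

**(O)** $\Phi_0=\Psi_{c_0}$, where $c_0>c_1$ is a further parameter ($c_0>0$ if $n=0$).

**(E)** $\Phi_0$ is the Frenet frame of formulation (I), so that $c_0=0$ and $(x_0,y_0)=(\rho,\theta_s)$.

Obtain $\Phi_j$ from $\Phi_{j-1}$ by a tilt to $c_j$ followed by a turn by $\alpha_j$. Denote its data by $(x_j,y_j,c_j)$ and $B_j$, and use primes for the frame just before the turn. The new moving curve is

$$
{\bf r}=\int\Phi_ne_2\,ds,\qquad K=\sqrt{x_n^2+c_n^2},\qquad \tau=y_n+\frac{c_n\,Dx_n}{K^2}. \tag{16}
$$

Here $K$ and $\tau$ come from a last tilt to $0$.

Because the $c_j$ decrease, every square root in case (O) has a positive argument. The curve therefore exists for every smooth solution, even where $q=0$, and $K\ge c_n$. In case (E) the only restriction is $\rho>c_1$.

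The weight computation below also applies on the boundary $c_n=0$, where we omit the last tilt. Case (O) with $n=0$ and $c_0=0$ is formulation (III). Case (E) with $n=1$, $c_1=0$ and $\alpha_1=\pi/2$ is formulation (II), after reversing ${\bf n}$ and ${\bf b}$.

**Reversibility:** A turn is undone by the opposite turn. A tilt is undone by $x=\pm\sqrt{x'^2+c'^2-c^2}$ and $y=y'-\phi_s$, and this inverse is smooth where $x\ne0$. The construction is therefore reversible near each point of the dense open set where no $x_j$ vanishes. All the functions involved are analytic there.

**Order:** By Eq. (16), $x_n$ has weight $1$ and $y_n$ has weight $2$. Since $\sin\alpha_j\ne0$, the function $x_j'=x_j\cos\alpha_j+y_j\sin\alpha_j$ has the weight of $y_j$, and so does $x_{j-1}$. By Eq. (13), the weight of $y_{j-1}$ is larger by one whenever $\sin\phi_j\neq0$. Descending in $j$, we see that $x_j$ has weight $n-j+1$ and $y_j$ has weight $n-j+2$. (For $y_0$ in case (E) we need only the upper bound.) In particular, all $x_j'$, $y_j'$ and $\phi_j$ have weight at most $n+1$.

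We now ascend. Suppose that $B_{j-1}^1$ has weight $M>n+1$ and that $B_{j-1}^3$ has smaller weight. By Eq. (13), $B_j'^3$ has weight $M$ and $B_j'^1$ has weight at most $M$. By Eq. (14), $B_j'^2$ has weight $M+1$. Hence

$$
B_j^1=B_j'^1\cos\alpha_j-B_j'^2\sin\alpha_j
$$

has weight $M+1$, while $B_j^3=B_j'^3$ has weight $M$. Each step thus raises the weight by one.

In case (O), Eq. (5) starts this induction with $M=n+3$. In case (E) with $n\ge1$, we have $B_0^1=-\rho\theta_s$ and $B_0^3=-\rho_s$, and the first tilt gives

$$
B_1'^3=-c_1y_1'-\rho_s/\cos\phi_1 .
$$

This has weight $n+2$, and $B_1'^1$ has weight at most $n+2$. So $B_1^1$ has weight $n+3$, and the induction proceeds from $j=1$. The last tilt does not change the weight of $(B^1,B^3)$. We conclude that

$$
N=2n+3\ \text{ in case (O)},\qquad N=2n+2\ \text{ in case (E)}. \tag{17}
$$

In both cases there are $N-2$ parameters.

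**Distinctness:** Suppose two sets of parameters satisfying Eq. (15) give the same functions $g,h$ of $K,\tau$ and their derivatives on an open set. By Eq. (2) they give the same $\tau_0$. By Eq. (17) they belong to the same case and have the same $n$. Mark the second set by hats.

The frames $\Phi_n$ and $\hat\Phi_n$ differ by a rotation about the second axis, through an angle $\delta$ of weight at most $n+1$. Now $\hat B_n^3=B_n^1\sin\delta+B_n^3\cos\delta$ has smaller weight than $B_n^1$, so $\sin\delta=0$. Since $c_n$ and $\hat c_n$ are positive, the frames coincide and $c_n=\hat c_n$. Next,

$$
\hat B_n'^1=B_n'^1\cos(\hat\alpha_n-\alpha_n)+B_n'^2\sin(\hat\alpha_n-\alpha_n)
$$

has smaller weight than $B_n'^2$, so $\hat\alpha_n=\alpha_n$. It follows that $\Phi_{n-1}$ and $\hat\Phi_{n-1}$ differ by a rotation about the second axis. Repeating the argument shows that all the parameters agree.

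**Completeness for $N\le4$:** Consider any reversible formulation, near a generic point. We first check that it is irreducible. The local solutions of $\nabla v=0$ form a space closed under cross products, so its dimension is $0$, $1$ or $3$. For the second kind, $\partial/\partial\theta$ acts on this space as a skew operator, which has a kernel in odd dimension. For either kind, a nonzero solution could thus be chosen to depend only on $K,\tau$ and their derivatives. It would be constant by $(*)$, and $(K,\tau,0)\times v=0$ cannot hold identically. So Theorem 1 applies.

*Second kind.* By the uniqueness in Theorem 1, a constant phase in $q$ only multiplies $G$ by a rotation about $e_3$. Hence ${\bf t}$ is a rotation-covariant function of ${\bf S}$ and its derivatives, of some order $k$. Likewise ${\bf S}$ is such a function of ${\bf t}$, of some order $l$. If $k$ or $l$ is zero, covariance gives ${\bf t}=\pm{\bf S}$.

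Otherwise let $P=\partial{\bf t}/\partial{\bf S}^{(k)}$ and $Q=\partial{\bf S}/\partial{\bf t}^{(l)}$. These are nonzero linear maps between tangent planes of the sphere. The two substitutions are mutually inverse, so $PQ=0$, and the image of $Q$ is the line $\ker P$. By Eq. (6), the derivative of ${\bf t}_u$ with respect to ${\bf t}^{(k+l+2)}$ is $PJQ$, where $J={\bf S}\times$ is a quarter turn. Since $J$ preserves no line, $PJQ\ne0$ and $N=k+l+2$. So $N\le4$ requires $k=l=1$.

In that case ${\bf S}\cdot{\bf t}$ is a function of $\rho=|{\bf S}_s|$. Changing the direction of ${\bf S}_s$ moves ${\bf t}$ along a circle on which ${\bf S}\cdot{\bf t}$ is constant. As $P$ has rank one, ${\bf S}\cdot{\bf t}$ is a constant $\cos\alpha$, with $\sin\alpha\ne0$. Thus ${\bf t}$ is obtained from the frame of (I$_\lambda$) by a rotation about ${\bf S}$ through an angle $\phi(\rho)$, followed by a turn. The third component of $A$ in the resulting frame is $c=\rho\sin\phi(\rho)$. Since $l=1$, the same reasoning in reverse shows that $c$ is also a function of $K$. But

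$$
K^2=c^2+(x'\cos\alpha-y'\sin\alpha)^2
$$

depends on $\theta_s$ through $y'$, so $K$ and $\rho$ are independent. Hence $c$ is constant and the first rotation is a tilt.

*First kind.* Here $\Psi_\lambda=FG^T$ has some order $l\ge1$ in ${\bf t}$. The relation

$$
A_\lambda=G(K,\tau,0)+G\,DG^T \tag{18}
$$

shows that $q$ has order exactly $l+1$ in ${\bf t}$. Suppose $f$ is nonconstant, of order $k\ge0$ in $q$. Let $P$ be the real derivative of $f$ with respect to $q_k$, and $Q$ that of $q$ with respect to ${\bf t}^{(l+1)}$. Since $f=\Psi_\lambda^T{\bf t}$ has order at most $l$ in ${\bf t}$, we again have $PQ=0$. The preceding argument, with $J$ now multiplication by $i$, gives $N=k+l+3$.

So $N\le4$ requires $l=1$, that is, $G=G(K)$. Put $\Omega=G\,\partial_KG^T$. The coefficients of $\tau$ and $K_s$ in the third component of Eq. (18) give $f_3=0$ and $\Omega_3=0$. Then $\partial_Kf=-\Omega\times f$ is both parallel and perpendicular to $e_3$, so it vanishes. This is a contradiction, and $f$ must be constant.

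The frame $\Psi_\lambda$ is then obtained from $F$ by a rotation about ${\bf t}$ through a local angle $\phi$, followed by a constant rotation. With a suitable origin for $\phi$, this gives

$$
\lambda=f_3(\tau+D\phi)+K\sqrt{1-f_3^2}\,\cos\phi .
$$

If $f_3\ne0$, then $\phi$ is constant by $(*)$ and $\tau$ is a function of $K$, which is impossible. So $f_3=0$, and a constant phase in $q$ makes $f=e_2$.

These steps together prove the following.

**Theorem 2.** *For every $N\ge2$, Eqs. (15) and (16) give an $(N-2)$-parameter family of curve evolutions of order $N$, each reversible near every point of a dense open set. Different parameters give different evolution equations. For odd $N$, every smooth solution of the NLS gives a smooth moving curve with $K\ge c_n>0$.*

*Conversely, near a generic point every reversible formulation with $N\le4$ arises from this construction, provided one allows arbitrary real constants, either sign of the square roots and of ${\bf t}$, a constant phase in $q$, and* (I$_\lambda$) *in place of* (I).

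## 4 Application to closed curves

A vortex filament moves with the local velocity ${\bf r}_u=K{\bf b}$, and it stays closed if it is closed initially. We now show that each of these properties characterizes it. Reversibility is not assumed.

**Local velocity:** Suppose that

$$
{\bf t}_u=(FV)_s+\mu\,{\bf t} \tag{19}
$$

for a local vector $V$ and a constant $\mu$. For $\mu=0$ this says that the curve can be moved with the local velocity ${\bf r}_u=FV$. The extra term will be needed below. Eqs. (2) and (19) state that the $4\times4$ matrices

$$
\mathcal A=\begin{pmatrix}A&T\\0&0\end{pmatrix},\qquad \mathcal B=\begin{pmatrix}B-\mu 1&V\\0&0\end{pmatrix},\qquad T=e_2,
$$

satisfy Eq. (4). We apply Steps (a)–(c) to this pair, changing the frame by rotations only, so that $T$ remains a unit vector.

By Step (a), $T$ is a polynomial in $z,\bar z$. A vector polynomial of constant length is constant, so $T$ does not depend on $z$. Hence $a$, $m$ and $W$ have no translation part.

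For a pure rotation $v$, the equation $\nabla v=0$ now splits into $Dv+A\times v=0$ and $v\times T=0$. If $v\ne0$, then $|v|$ is constant and $T=\pm v/|v|$. This would give $DT+A\times T=0$, which means $K=0$ on an open set. Eqs. (8) and (10) therefore force $m=0$, and $W=0$ when $p\ge1$. Since $a$ has no translation part, the matrix $G$ of Step (b) is a rotation. We thus reach Step (c), with $T$ constant.

If the $\varepsilon_j$ vanish, then $\mathcal A$ is constant, and so are $K$ and $\tau$. Otherwise we may take $\varepsilon_j=e_j$. The relation $[C,\varepsilon_3]=0$ gives $A=A_\lambda$ and $T=\pm e_3$. In the translation part of $[C,E]=0$, the component along $T$ gives $\mu=0$. Then $E$, and with it $V$, is uniquely determined. Differentiating Eq. (5) with respect to $\lambda$, as in Sym's method [15], supplies the solution $V=\pm(x,y,2\lambda)$. Hence

$$
{\bf t}=\pm{\bf S},\qquad {\bf r}_u=\pm K{\bf b}+2\lambda{\bf t}. \tag{20}
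$$

This is vortex filament motion, up to orientation and uniform sliding along the curve.

**Closure:** Consider an irreducible formulation defined for all $q$ in a disc $\Delta$ and for all values of the derivatives of $q$. Formulations (I)–(III) and the families (O) and (E) are of this type. For a solution of period $L$, call the curve *closed* if $F(L)=F(0)$ and $\int_0^L{\bf t}\,ds=0$. Assume that curves closed at $u=0$ remain closed for small $u$. We shall derive Eq. (19).

A *profile* $\sigma$ is a smooth function $q:[0,L]\to\Delta$, of any length $L>0$, that equals the centre of $\Delta$ near both ends. Taking $F(0)=1$, define

$$
R=F(L),\qquad {\bf d}=\int_0^L{\bf t}\,ds,\qquad {\bf w}=\int_0^L(g{\bf n}+h{\bf b})\,ds .
$$

Let $\gamma=(R,{\bf d})$ be the corresponding element of the Euclidean group $SE(3)$. Placing two profiles end to end gives

$$
\gamma_{\sigma\sigma'}=\gamma_\sigma\gamma_{\sigma'},\qquad {\bf w}_{\sigma\sigma'}={\bf w}_\sigma+R_\sigma{\bf w}_{\sigma'}. \tag{21}
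$$

A profile extends to smooth periodic initial data for the NLS, and ${\bf w}$ is the initial rate of change of $\int_0^L{\bf t}\,ds$. Our assumption therefore implies that

$$
{\bf w}=0\quad\text{whenever}\quad\gamma=1. \tag{22}
$$

**(i)** We begin with an integration rule. Suppose that a local vector $\chi$ and a constant vector $v$ satisfy $\int_0^LF\chi\,ds=(R-1)v$ for all profiles. Then $F\chi=(FV)_s$ for a local vector $V$. To see this, set

$$
V=F(s)^{-1}\Big(v+\int_0^sF\chi\Big)=F(s)^{-1}\Big(Rv-\int_s^LF\chi\Big).
$$

The first expression depends only on the part of the profile before $s$, and the second only on the part after $s$. Let $k$ bound the orders of $A$ and $\chi$. By continuity the hypothesis also holds for $C^k$ profiles, so two profiles with the same $q_0,\dots,q_k$ at a point can be spliced there. It follows that $V$ depends only on $q_0,\dots,q_k$. The dependence is smooth, because a profile can locally be chosen to depend smoothly on these values.

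Taking $\chi=0$ and using irreducibility, we see that the rotations $R$ have no common nonzero fixed vector. Every $\gamma$ is joined to the identity by flattening the profile and then shrinking $L$, so a line invariant under all $R$ would be fixed pointwise. The rotations $R$ therefore act irreducibly on $\mathbb R^3$.

**(ii)** Let $\mathcal E_\sigma$ be the subspace of the Lie algebra $se(3)$ formed by the derivatives $\dot\gamma\gamma^{-1}$ under variations of $\sigma$, including variations of its length. Let $\mathcal E$ be the span of all the $\mathcal E_\sigma$. By Eq. (21),

$$
\mathcal E_{\sigma\sigma'}\supset\mathcal E_\sigma+\gamma_\sigma\mathcal E_{\sigma'}\gamma_\sigma^{-1}. \tag{23}
$$

Hence $\mathcal E$ is invariant under conjugation by every $\gamma$. Differentiating this statement shows that $\mathcal E$ is a subalgebra. By (i), it projects onto all of $so(3)$ and contains either all translations or none.

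If it contains none, it is isomorphic to $so(3)$ and consists of the infinitesimal rotations about one point. Every $\gamma$ then fixes that point, so ${\bf d}=(R-1)v$ for a constant $v$. By (i), ${\bf t}=(FV)_s$ for a local $V$, and differentiating in $u$ gives an equation of the form (19). We may therefore assume that $\mathcal E=se(3)$.

**(iii)** Choose $\sigma$ with $\dim\mathcal E_\sigma$ maximal. Eq. (23) then gives $\mathcal E_\sigma=se(3)$, so the semigroup $\Gamma$ of all $\gamma$ has a nonempty interior $\Gamma^\circ$. We show that $\Gamma=SE(3)$ by an argument familiar in control theory [16].

The product of an element of $\Gamma^\circ$ and an element of $\Gamma$, in either order, lies in $\Gamma^\circ$. Some element of $\Gamma^\circ$ has a rotation part of finite order, and a power of it is a translation. The rotation parts of $\Gamma$ therefore cover a neighbourhood of the identity, and hence all of $SO(3)$. Since $\Gamma^\circ$ is open, it also contains the translation $\eta$ by some vector ${\bf v}\ne0$.

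If the rotation part $R$ of $\gamma\in\Gamma$ is a half turn, then $\gamma\eta^j\gamma\in\Gamma^\circ$ is the translation by $jR{\bf v}$ plus a fixed vector. Half turns take ${\bf v}$ to every direction. The translations in $\Gamma^\circ$ thus form an open additive semigroup whose convex hull has $0$ in its interior. Choosing rational points of this semigroup, we find a combination of them with positive integer coefficients that equals $0$. So $1\in\Gamma^\circ$, and $\Gamma=SE(3)$ because $SE(3)$ is connected.

**(iv)** Two profiles with the same $\gamma$ can now be closed up by the same third profile. By Eqs. (21) and (22), they have the same ${\bf w}$. Thus ${\bf w}$ is a function on $SE(3)$ satisfying

$$
{\bf w}(\gamma\gamma')={\bf w}(\gamma)+R\,{\bf w}(\gamma').
$$

It is smooth near the element $\gamma_\sigma$ of (iii), and hence everywhere by this identity. Averaging over $\gamma'\in SO(3)$ gives ${\bf w}(R,0)=(R-1)v$ for a constant $v$. On translations ${\bf w}$ is linear and commutes with rotations, so it is multiplication by a constant $\mu$. Therefore

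$$
{\bf w}-\mu\,{\bf d}=(R-1)v
$$

for every profile, and (i) gives Eq. (19). Constant $K$ and $\tau$ are excluded by irreducibility, so Eq. (20) follows.

For the converse, let $q$ have period $L$ and let the curve be closed at $u=0$. The frames $F(s+L,u)$ and $F(s,u)$ satisfy the same equation in $u$, so they stay equal. The velocity in Eq. (20) is then periodic, and the curve stays closed. We have proved the following.

**Theorem 3.** *If a formulation of any order has a local velocity, then locally either $K$ and $\tau$ are constants independent of $q$, or the motion is the vortex filament motion (20). An irreducible formulation, defined for $q$ in a disc and for all values of its derivatives, keeps all closed curves closed if and only if it is the motion (20).*

In particular, (II), (III) and every member of the families of Theorem 2 with $N\ge3$ have closed curves that open at a nonzero initial rate.

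## 5 Example: Plane wave and soliton geometries

The simplest new family has $N=3$ and ${\bf t}=\Psi_ce_2$, with $c>0$. For $q=x+iy$, Eqs. (5), (13) and (16) give

$$
K=\sqrt{x^2+c^2},\qquad \tau=y+\frac{cx_s}{K^2},\qquad g=cK-\frac{xy_s+\frac12c|q|^2}{K},\qquad h=\frac{\frac12x|q|^2-cy_s}{K}. \tag{24}
$$

Setting $c=0$ and $K=x$ recovers the parameters of (III) in [5].

**Plane wave:** Take $q=\rho e^{i\omega u}$ with $\rho$ constant and $\omega=\rho^2/2$, and put $\kappa=\sqrt{\rho^2+c^2}$. Let $R_3(\vartheta)$ be the rotation through $\vartheta$ about $e_3$. Then $\Psi_c=\exp[(s+cu)(\rho,0,c)]\,R_3(-\omega u)$. With the third coordinate axis along $(\rho,0,c)$, the swept-out surface is

$$
r_1+ir_2=\frac1\kappa\Big(\cos\omega u-\frac{ic}{\kappa}\sin\omega u\Big)e^{i\kappa(s+cu)},\qquad r_3=\frac{\rho s}{\kappa}\sin\omega u. \tag{25}
$$

At $u=0$ the curve is a circle of radius $1/\kappa$. It opens at once into a helix of pitch $(2\pi\rho/\kappa^2)\sin\omega u$, which illustrates Theorem 3.

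**Soliton:** Take $q=2\nu\,{\rm sech}(\nu s)\,e^{i\nu^2u}$ with $\nu>0$. Let $U$ be the rotation through the angle $\vartheta=2\arctan(\nu/c)$ about the axis

$$
{\bf k}=\big({\rm sech}\,\nu s\,\sin\nu^2u,\ -{\rm sech}\,\nu s\,\cos\nu^2u,\ \tanh\nu s\big).
$$

This is the usual one-soliton Darboux matrix, written as a rotation. Using $U^TdU=\sin\vartheta\,d{\bf k}-(1-\cos\vartheta)\,{\bf k}\times d{\bf k}$, one checks that $R_3(cs+c^2u)\,U$ has the pair (5) with $\lambda=c$. Hence

$$
{\bf r}=\int R_3(cs+c^2u)\,Ue_2\,ds. \tag{26}
$$

By Eq. (24), $K\ge c$ everywhere, and the two ends of the curve approach circles of radius $1/c$. As $c\to0$, the matrix $U$ becomes a half turn and Eq. (26) reduces to the third soliton surface of [5], up to a rotation of the axes.

We close with two remarks on scope. We do not claim that the families (O) and (E) exhaust the reversible formulations with $N\ge5$; any others are still subject to Theorems 1 and 3. Rules in which $K$ and $\tau$ involve integrals of $q$, or depend explicitly on $s$ and $u$, are not covered here.
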